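\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A single alteration for test ideals by Noetherian induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
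Let $(X,\Delta)$ be a log-$\bQ$-Gorenstein pair in characteristic $p>0$ and let
$D\geq0$ be a Cartier divisor. Schwede, Tucker and Zhang proved that one finite
separable cover, or one regular alteration, computes $\tau(X;\Delta+\lambda D)$
for every $\lambda\geq0$. They deduced this from the theorem for a fixed
$\lambda$ and from the discreteness and rationality of $F$-jumping numbers. We
give a short proof that assumes neither result and recovers both. It rests on
the observation that a given cover need only be tested at finitely many values
of $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal $F$-finite integral scheme of characteristic $p>0$, and let
$\Delta$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. Blickle, Schwede and
Tucker \cite[Theorem 4.6]{BST} found a finite separable cover $\pi:Y\to X$,
depending on $\Delta$, for which
\[
\tau(X;\Delta)=\Tr_\pi\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)\rceil)\big).
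\]
Schwede, Tucker and Zhang \cite[Theorem 4.2]{STZ} then showed that the cover can
be kept fixed while $\Delta$ moves along a Cartier divisor. The purpose of this
note is to give a simpler proof of their theorem.

\begin{mainthm}[Theorem \ref{thm.main}]
With $(X,\Delta)$ as above, let $D\geq0$ be a Cartier divisor. Then some finite
separable cover $\pi:Y\to X$ satisfies
\[
\tau(X;\Delta+\lambda D)=
\Tr_\pi\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta+\lambda D)\rceil)\big)
\]
for every real $\lambda\geq0$. If $X$ is of finite type over an $F$-finite field,
so does some regular alteration, which can be chosen separable if the field is
perfect.
\end{mainthm}

The proof in \cite{STZ} has two substantial inputs. One is the theorem of
\cite{BST}. The other is the discreteness and rationality of $F$-jumping numbers
\cite{BSTZ}, which builds on \cite{BMS2,KLZ}. There, rational accumulation points
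are excluded by the Hartshorne--Speiser--Lyubeznik--Gabber stabilization theorem
and irrational ones by a separate argument; a further reduction in \cite{STZ}
handles indices divisible by $p$. The later extension to non-principal ideals
\cite{ST2} also passes through discreteness and rationality.

We replace both inputs by one Noetherian induction. After an easy reduction to
$K_X+\Delta=0$, the key is the following criterion (Lemma \ref{lem.finite}).
\begin{quote}
\emph{Let $\pi$ be a finite separable cover and $N$ a common multiple of the
multiplicities of $\pi^*D$. If $\pi$ computes the test ideal at
$\lambda=i/(pN)$ for $0\leq i<pN$, then it does so at every $\lambda$.}
\end{quote}
Thus the locus where a cover fails for some $\lambda$ is closed. At a generic
point of this locus the failure has bounded length, and a larger cover removes
it. The jumping numbers need no advance control, and their discreteness and
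rationality can be read off from the cover at the end, as in characteristic zero
(Corollary \ref{cor.jump}). Beyond duality, we quote only the existence of test
ideals and, for the last sentence of the theorem, de Jong's alterations.

Several ideas are borrowed. The passage from $x$ to $x^2$ in
Lemma \ref{lem.finite} is the device in Gabber's proof of the stabilization
theorem \cite[Lemma 13.1]{Gab}; see also \cite[Section 2]{BB}. Localizing until
an obstruction has finite length and then killing it with the equational lemma is
the method of \cite{HL} and \cite{BST}. In Lemma \ref{lem.local}, the pigeonhole
argument comes from \cite{BMS1} and the squeeze between consecutive jumps from
\cite[Lemma 4.1]{STZ}. What we have not seen elsewhere is the criterion above,
and its use to run the induction for all $\lambda$ at once.

\section{Preliminaries}

Everything in this section is known. The proofs are short, and we include them to
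make clear that they use neither of the two inputs just mentioned.

As in \cite{STZ}, schemes are Noetherian, separated and $F$-finite of
characteristic $p$, and carry a dualizing complex. An \emph{alteration} is a
proper, dominant, generically finite map of integral schemes. For $X$ normal and
integral we write $\omega_X=\cO_X(K_X)\subseteq K(X)$. An alteration $\pi:Y\to X$
with $Y$ normal has a trace $\Tr_\pi:\pi_*\omega_Y\to\omega_X$, compatible with
composition, which extends to a nonzero $K(X)$-linear map $K(Y)\to K(X)$. When
$\pi$ is separable, we choose $K_Y$ so that this is the field trace. When $\pi$
is finite, $\pi_*\omega_Y=\mathcal{H}om(\pi_*\cO_Y,\omega_X)$ and $\Tr_\pi$ is
evaluation at $1$.

Locally on $X$ one can fix an isomorphism
$F^!\omega_X^\bullet\cong\omega_X^\bullet$. The trace of Frobenius is then an
additive map $\Phi:K(X)\to K(X)$ with $\Phi(\omega_X)\subseteq\omega_X$ and
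$\Phi(a^pb)=a\Phi(b)$. Each $Y$ as above inherits such a map, and
$\Tr_\pi\circ\Phi=\Phi\circ\Tr_\pi$. For all of this see \cite[Section 2]{BST}.
\emph{Until Theorem \ref{thm.main}, $X=\Spec R$ for a normal domain $R$, with
$\Phi$ fixed.} The letters $G,G'$ denote $\bR$-linear combinations of principal
divisors.

\begin{definition}
A nonzero fractional ideal $M$ of $R$ is \emph{$G$-stable} if
$\Phi^e(sM)\subseteq M$ for all $e\geq0$ and all $s\in K(X)^\times$ with
$\Div s\geq(p^e-1)G$. We write $\tau_R(G)$ for the smallest $G$-stable fractional
ideal. For a normal alteration $\pi:Y\to X$ we put
\[
I_Y(G)=\Tr_\pi\big(H^0(Y,\cO_Y(\lceil K_Y-\pi^*G\rceil))\big).
\]
\end{definition}

If $G=K_X+\Delta$, the maps $\Phi^e(s\,\cdot)$ above are the nonzero elements of
$\Hom_R(F^e_*R(\lceil(p^e-1)\Delta\rceil),R)$. So this is the usual definition of
the test ideal:
\[
\tau_R(K_X+\Delta)=\tau(X;\Delta).
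\]
That it exists and is compatible with restriction to open sets is a standard
consequence of the existence of test elements; see \cite[Section 3]{BSTZ} and
\cite[Section 2]{BST}. Part (1) below reduces these facts to the case
$\Delta\geq0$.

\begin{proposition}[{cf.\ \cite{BSTZ,ST1,BST}}]\label{prop.basic}
Let $h\in K(X)^\times$ and $0\neq f\in R$.
\begin{enumerate}
\item $\tau_R(G+\Div h)=h\,\tau_R(G)$, and $\tau_R(G')\subseteq\tau_R(G)$ if
$G'\geq G$. The same holds for $I_Y$.
\item If $\pi:\Spec S\to X$ is given by a finite extension of normal domains,
then $\Tr_\pi(\tau_S(\pi^*G))=\tau_R(G)$. In particular,
$\Phi(\tau_R(pG))=\tau_R(G)$.
\item $\tau_R(G+\varepsilon\Div f)=\tau_R(G)$ for all small $\varepsilon>0$.
\item $\tau_R(G)\subseteq I_Z(G)\subseteq I_Y(G)$ for normal alterations
$Z\to Y\to X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is immediate from the definitions and the identity
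$\Phi^e(sh^{p^e-1}\cdot hM)=h\Phi^e(sM)$.

(2) The left side is $G$-stable because $\Tr_\pi$ commutes with $\Phi$, so it
contains the right side. Conversely, write $G=\sum a_j\Div g_j$ with $g_j\in R$,
and put $c=\prod g_j$ and $s_e=\prod g_j^{\lceil(p^e-1)a_j\rceil}$. Clearing
denominators, choose $0\neq w\in\tau_S(\pi^*G)$ with
$\Tr_\pi(wS)\subseteq\tau_R(G)$. The sum of the modules $\Phi^e(scwS)$, over
$e\geq0$ and $\Div s\geq(p^e-1)\pi^*G$, is $\pi^*G$-stable and lies in
$\tau_S(\pi^*G)$, so it equals $\tau_S(\pi^*G)$. Since $sc\in s_eS$, the trace of
each summand lies in $\Phi^e(s_e\tau_R(G))\subseteq\tau_R(G)$.

(3) As $\varepsilon$ decreases to $0$, the modules $\tau_R(G+\varepsilon\Div f)$
increase and stabilize at some $M\subseteq\tau_R(G)$. If $\Div s\geq(p^e-1)G$,
then (1) and (2) give
$\Phi^e(s\,\tau_R(G+\varepsilon\Div f))\subseteq
\tau_R(G+p^{-e}\varepsilon\Div f)$. So $M$ is $G$-stable, and $M=\tau_R(G)$.

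(4) Put $E=\lfloor\pi^*G\rfloor$ on $Y$. If $\Div s\geq(p^e-1)G$, then
$\Phi^e(s\,\omega_Y(-E))\subseteq\Phi^e(\omega_Y(-p^eE))\subseteq\omega_Y(-E)$.
Also, the trace of $\rho:Z\to Y$ sends
$\rho_*\omega_Z(-\lfloor\rho^*\pi^*G\rfloor)$ into $\omega_Y(-E)$. Both facts can
be checked in codimension one on $Y$, where $E$ is Cartier and the projection
formula applies. The first shows that $I_Y(G)$, and likewise $I_Z(G)$, is
$G$-stable. The second shows that $I_Z(G)\subseteq I_Y(G)$.
\end{proof}

Fix a separable closure of $K(X)$. A \emph{cover} of $R$ will mean the integral
closure of $R$ in a finite subextension. Covers are finite over $R$, any two lie
in a third, and the covers of $R_\fp$ are the localizations of the covers of $R$.
We need two ways to make them. The first is \cite[Lemma 4.5]{BST}. The second is
the equational lemma of \cite{HH} and \cite[Lemma 2.2]{HL}, in a separable form
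(cf.\ \cite{SS}).

\begin{lemma}\label{lem.covers}
Let $S$ be a cover of $R$.
\begin{enumerate}
\item Given $0\neq g\in S$ and $m\geq1$, some cover $T\supseteq S$ contains an
element $h$ with $h^mT=gT$.
\item Suppose $(R,\fm)$ is local of dimension $d\geq1$. If
$W\subseteq H^d_\fm(S)$ is a finitely generated $S$-submodule preserved by the
Frobenius action $F$, then $W$ maps to zero in $H^d_\fm(T)$ for some cover
$T\supseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoin a root $y$ of the separable polynomial $t^{pm}+gt+g$. The equation
$y^{pm}=-g(1+y)$ shows that $1+y$ is a unit, so $h=y^p$ works.

(2) Let $x_1,\dots,x_d$ be parameters of $R$ and put
$S_j=S[1/\prod_{k\neq j}x_k]$, so that
$H^d_\fm(S)=S[1/(x_1\cdots x_d)]/\sum_jS_j$. It suffices to kill one class
$[z]\in W$. Since $W$ is Noetherian and contains every $[z^{p^e}]$, there is an
additive polynomial
\[
P(t)=t^{p^e}+a_{e-1}t^{p^{e-1}}+\dots+a_0t\in S[t],\qquad e\geq1,
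\]
with $[P(z)]=0$. If $a_0=0$, replace it by a power of $x_1$ that kills $[z]$.
Now write $P(z)=z_1+\dots+z_d$ with $z_j\in S_j$. For $j<d$ choose a root $y_j$
of the separable polynomial $P(t)-z_j$, and put $y_d=z-\sum_{j<d}y_j$. Then
$P(y_d)=z_d$ as well. Let $T\supseteq S$ be a cover whose fraction field contains
all the $y_j$. Each $y_j$ is integral over $S_j$, so it lies in the normal ring
$T[1/\prod_{k\neq j}x_k]$. Hence $[z]=[\sum y_j]=0$ in $H^d_\fm(T)$.
\end{proof}

\section{A finite criterion}

Fix $0\neq f\in R$. For $\lambda\in\bR$ and a cover $S$, abbreviate
$\tau(\lambda)=\tau_R(\lambda\Div f)$ and
$I_S(\lambda)=I_{\Spec S}(\lambda\Div f)$. By Proposition \ref{prop.basic}, both
decrease as $\lambda$ grows, and
\begin{gather}
\tau(\lambda)\subseteq I_T(\lambda)\subseteq I_S(\lambda)
 \quad\text{for covers } S\subseteq T,\label{eq.contain}\\
\tau(\lambda+1)=f\,\tau(\lambda),\qquad
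 I_S(\lambda+1)=f\,I_S(\lambda),\label{eq.period}\\
\Phi(\tau(p\lambda))=\tau(\lambda).\label{eq.frob}
\end{gather}
Let $N_S\geq1$ be a common multiple of the nonzero coefficients of $\Div f$ on
$\Spec S$. Because of the rounding in its definition,
\begin{equation}\label{eq.step}
I_S(\lambda)\text{ is constant on each interval }
[i/N_S,(i+1)/N_S),\quad i\in\bZ.
\end{equation}
We measure how far $S$ is from computing all the $\tau(\lambda)$ by the ideal
\[
\fa_S=\{x\in R : xI_S(\lambda)\subseteq\tau(\lambda)
 \text{ for all }\lambda\in\bR\}.
\]
It grows with $S$, and our goal is a cover with $\fa_S=R$.

\begin{lemma}\label{lem.finite}
Let $S$ be a cover and $N=N_S$. If $x\in R$ satisfies
$xI_S(\lambda)\subseteq\tau(\lambda)$ for the finitely many values
$\lambda=i/(pN)$, $0\leq i<pN$, then $x^2\in\fa_S$. In particular, if $\fp$ is a
prime with $I_S(\lambda)_\fp=\tau(\lambda)_\fp$ for all $\lambda$, then
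$\fa_S\not\subseteq\fp$.
\end{lemma}

\begin{proof}
Write $I=I_S$. By \eqref{eq.period}, the hypothesis holds on all of
$\frac1{pN}\bZ$. Given $\lambda\in\bR$, round it down to
$\lambda_0\in\frac1{pN}\bZ$. By \eqref{eq.step} this changes neither $I(\lambda)$
nor $I(p\lambda)$, so
\[
xI(\lambda)=xI(\lambda_0)\subseteq\tau(\lambda_0)=\Phi(\tau(p\lambda_0))
\subseteq\Phi(I(p\lambda_0))=\Phi(I(p\lambda)).
\]
Multiplying by $x$ and using $p\geq2$, we get
\[
x^2I(\lambda)\subseteq\Phi(x^pI(p\lambda))\subseteq\Phi(x^2I(p\lambda))
\qquad\text{for all }\lambda\in\bR,
\]
an inclusion that can be iterated. Now, given $\lambda$, choose $\mu\geq\lambda$
in $\bZ[1/p]$ so close to $\lambda$ that $I(\mu)=I(\lambda)$, and choose $e$ with
$p^e\mu\in\bZ$. Then
\[
x^2I(\lambda)=x^2I(\mu)\subseteq\Phi^e(x^2I(p^e\mu))
\subseteq\Phi^e(\tau(p^e\mu))=\tau(\mu)\subseteq\tau(\lambda).
\]
For the last assertion, the modules $I(i/(pN))/\tau(i/(pN))$ with $0\leq i<pN$
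are finitely generated and vanish at $\fp$, so a single $x\notin\fp$ kills them
all.
\end{proof}

\section{The construction of a single alteration}

We keep the notation of the previous section. It remains to improve a cover at
one prime.

\begin{lemma}\label{lem.local}
Let $S$ be a cover and $\fp$ a prime minimal over $\fa_S$. Then some cover
$T\supseteq S$ satisfies $I_T(\lambda)_\fp=\tau(\lambda)_\fp$ for all
$\lambda\in\bR$.
\end{lemma}

\begin{proof}
If $\fp=0$, both sides are $K(X)$. Otherwise localize all rings and modules at
$\fp$ and drop the subscript. Then $(R,\fm)$ is local of dimension $d\geq1$, and
for some $n$ we have
\begin{equation}\label{eq.bounded}
\fm^nI_S(\lambda)\subseteq\tau(\lambda)\subseteq I_S(\lambda)
\qquad\text{for all }\lambda.
\end{equation}

\emph{Step 1: reduction to finitely many rational $\lambda$.} By \eqref{eq.step}
and \eqref{eq.bounded}, and because $I_S(\lambda)/\fm^nI_S(\lambda)$ has finite
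length, the decreasing family $\tau(\lambda)$ takes finitely many values on
$[0,1]$. Call $\lambda$ a \emph{jump} if $\tau(\mu)\neq\tau(\lambda)$ for all
$\mu<\lambda$. By \eqref{eq.period} the jumps form finitely many classes modulo
$\bZ$, and by \eqref{eq.frob}, if $\lambda$ is a jump then so is $p\lambda$. Each
jump therefore satisfies $(p^a-p^b)\lambda\in\bZ$ for some $a>b$, and so all
jumps lie in $\frac1m\bZ$ for some $m\geq1$. By Proposition \ref{prop.basic}(3),
$\tau$ is then constant on each interval $[i/m,(i+1)/m)$. For $\lambda$ in this
interval and any cover $T$,
\[
\tau(i/m)=\tau(\lambda)\subseteq I_T(\lambda)\subseteq I_T(i/m).
\]
So it suffices to find $T\supseteq S$ with $I_T(i/m)=\tau(i/m)$ for $0\leq i<m$.

\emph{Step 2: the cover.} Enlarging $S$ preserves \eqref{eq.bounded}, so by
Lemma \ref{lem.covers}(1) we may assume that $h^mS=fS$ for some $h\in S$. Then
$I_T(i/m)=\Tr(h^i\omega_T)$ for every cover $T\supseteq S$. Write $(-)^\vee$ for
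the Matlis dual over $R$, and for $i\geq0$ put
\[
Z_i=\big(\omega_R/\tau(i/m)\big)^\vee\subseteq\omega_R^\vee=H^d_\fm(R).
\]
By local duality, the dual of $\Tr(h^i\,\cdot):\omega_T\to\omega_R$ is the
natural map $H^d_\fm(R)\to H^d_\fm(T)$ followed by multiplication by $h^i$. Hence
\begin{equation}\label{eq.dual}
\big(I_T(i/m)/\tau(i/m)\big)^\vee\cong
\operatorname{Image}\big(Z_i\xrightarrow{\ h^i\ }H^d_\fm(T)\big).
\end{equation}
For $T=S$ this image has finite length by \eqref{eq.bounded}. Let
$W_i\subseteq H^d_\fm(S)$ be the $S$-module it generates, and let
$W=\sum_{i\geq0}W_i$.

By \eqref{eq.period} we have $fZ_{i+m}\subseteq Z_i$. Thus $W_{i+m}\subseteq W_i$,
and $W$ is finitely generated. Since $\Phi$ is dual to the Frobenius action on
$H^d_\fm(R)$, \eqref{eq.frob} gives $F(Z_i)\subseteq Z_{pi}$. Thus
$F(W_i)\subseteq W_{pi}$, and $F(W)\subseteq W$. By Lemma \ref{lem.covers}(2),
$W$ maps to zero in $H^d_\fm(T)$ for some cover $T\supseteq S$. For this $T$ all
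the modules in \eqref{eq.dual} vanish, as required.
\end{proof}

\begin{theorem}\label{thm.main}
Let $X$ be a normal $F$-finite integral scheme, $\Delta$ a $\bQ$-divisor, not
necessarily effective, with $K_X+\Delta$ $\bQ$-Cartier, and $D\geq0$ a Cartier
divisor. There is a finite separable alteration $\pi:Y\to X$, with $Y$ normal,
such that
\begin{equation}\label{eq.main}
\tau(X;\Delta+\lambda D)=
\Tr_\pi\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta+\lambda D)\rceil)\big)
\end{equation}
for every real $\lambda\geq0$. The same formula holds for each normal alteration
that factors through $\pi$. If $X$ is of finite type over an $F$-finite field,
these include a regular alteration, which can be chosen separable if the field is
perfect.
\end{theorem}

\begin{proof}
Put $\Gamma=K_X+\Delta$. First suppose that $X=\Spec R$ is as above, $D=\Div f$
and $\Gamma=0$. Since $R$ is Noetherian, there is a cover $S$ for which $\fa_S$
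is maximal among the ideals of this form. Suppose $\fa_S\neq R$, and let $\fp$ be
a prime minimal over it. Lemma \ref{lem.local} gives a cover $T\supseteq S$ that
computes every $\tau(\lambda)$ at $\fp$, and Lemma \ref{lem.finite} shows that
$\fa_T\not\subseteq\fp$. Then $\fa_S\subsetneq\fa_T$, a contradiction. So
$\fa_S=R$, which together with \eqref{eq.contain} is \eqref{eq.main}.

Next suppose only that a positive multiple of $\Gamma$ is principal. Applying
Lemma \ref{lem.covers}(1) to a numerator and a denominator of its equation, we
find a cover $R'$ on which $\Gamma$ pulls back to a principal divisor $\Div h$.
By the first case, some cover of $R'$ computes $\tau_{R'}(\lambda\Div f)$ for all
$\lambda$. Multiply this equality by $h$ and take the trace from $R'$ to $R$. By
Proposition \ref{prop.basic}(1) and (2), the result is \eqref{eq.main}.

A general $X$ is a finite union of affine open sets of the kind just treated.
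Choose a cover for each, and let $Y$ be the normalization of $X$ in the
compositum of their fraction fields. By Proposition \ref{prop.basic}(4),
\eqref{eq.main} holds for $Y$ and for every normal alteration of $Y$.

Finally, by \cite[Theorem 4.1]{dJ}, an integral separated scheme of finite type
over a field has a regular alteration, which can be taken generically \'etale if
the field is perfect. Apply this to $Y$.
\end{proof}

\begin{corollary}[{\cite{BSTZ}, \cite[Theorem 3.3]{STZ}}]\label{cor.jump}
In the setting of Theorem \ref{thm.main}, the $F$-jumping numbers of
$\tau(X;\Delta+\lambda D)$ are rational and have no accumulation point.
\end{corollary}

\begin{proof}
The rounded divisor in \eqref{eq.main} changes only at a set of rational numbers
$\lambda$ with bounded denominators.
\end{proof}

\end{document}
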